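\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cl}[theo]{Claim}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theo]{Problem}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\polylog}{\mathrm{polylog}\,}
\newcommand{\varand}{\textsc{VArand}\xspace}
\newcommand{\ea}{\textsc{EA}\xspace}
\newcommand{\earand}{\textsc{EArand}\xspace}
\newcommand{\few}{\textsc{Few-Color}\xspace}
\newcommand{\sep}{\textsc{Color-Sep}\xspace}

\title{Polylogarithmically Many Colors Suffice\\ for 3-Colorable Graphs in Streaming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
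\maketitle

\begin{abstract}
We study how many colors a streaming algorithm needs for a graph of small chromatic number. For $3$-colorable graphs and $n\,\polylog n$ bits of space, the best known bound was $n^{\Oh(1/\log\log n)}$ colors, even with many passes. We reduce this to $\polylog n$. More generally, we color every $q$-colorable graph with $q^{\Oh(\log\log n)}$ colors in $n\cdot\mathrm{poly}(q,\log n)$ space. One pass is enough when the vertices arrive in random order, and $\Oh(\log\log n)$ passes are enough for arbitrary edge streams, even with deletions. One pass over a random order edge stream solves the corresponding decision problem. For $q^t$ colors, our tradeoff lowers the known space bound from about $n^{1+1/t}$ to about $n^{1+2^{-\Omega(t)}}$. When our algorithms do not find a coloring, they produce a sparse subgraph that is not $q$-colorable. For algorithms of this kind, we show that the exponent $\log\log n$ is optimal up to a factor of $\Oh(\log\log\log n)$, whatever the number of passes.
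\end{abstract}

\noindent{\bf Keywords:} Streaming, Graph coloring, Random order, Graph containers.

\section{Introduction}

A proper coloring of an $n$-vertex graph $G=(V,E)$ gives different colors to adjacent vertices, and the \emph{chromatic number} $\chi(G)$ is the least number of colors in such a coloring. Since $\chi(G)$ is hard to compute, a classical relaxation asks to color a $q$-colorable graph with some larger number $Q$ of colors~\cite{KMS}. A relaxation is also needed when the scarce resource is memory: deciding $3$-colorability with $p$ passes over the edges takes $\Omega(n^2/p)$ bits~\cite{ACKP}. Most streaming algorithms therefore compare the number of colors with the maximum degree or the degeneracy~\cite{ACK,BCG}. Both parameters can be linear in $n$ for a $3$-colorable graph. Assadi, Sundaresan and Yazdanyar~\cite{ASY} recently began the study of streaming coloring with few colors. In the \emph{semi-streaming} regime of $n\,\polylog n$ bits, their method colors a $3$-colorable graph with $n^{\Oh(1/\log\log n)}$ colors, using $\Oh(\log n/\log\log n)$ passes.

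Our starting point is the work of Bhattacharya, Bishnu, Mishra and Upasana~\cite{BBMU} on the verification side of the problem. They estimate the number of monochromatic edges of a \emph{given} coloring, and show that this becomes much cheaper when the vertices arrive in random order, because a prefix of the stream is then a random sample. We show that random order is strong enough to \emph{find} a coloring with few colors. A short prefix controls the number of monochromatic edges for a whole family of colorings at once, and the family is rich enough to contain a good coloring of every $q$-colorable graph. This gives a one-pass semi-streaming algorithm that colors $3$-colorable graphs with $\polylog n$ colors. The algorithm carries over to edge streams, where it improves exponentially on both the colors and the passes stated above.

\section{Preliminaries}

\subsection{Notations and the streaming models}

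\noindent{\bf Notations.}
The vertex set is $[n]=\{1,\dots,n\}$, and $n$ is known. We assume $2\le q\le\sqrt n$ and write
\[
u=\frac{\log n}{\log q},\qquad \theta=\frac{17}{18},
\]
where $\log$ is to base $2$. For a graph $H$, the set $N_H(F)$ consists of the vertices with a neighbor in $F$, and $H[U]$ is the subgraph induced by $U$. The number of neighbors of $w$ in $U$ is $\deg_U(w)$. A coloring need not be proper unless we say so, and its \emph{conflicts} are its monochromatic edges. The notation $\Oh^*(\cdot)$ hides a factor polynomial in $q$ and $\log n$. High probability means probability at least $1-1/n$. The probability inequalities we use are stated in Appendix~\ref{sec:prob}.

\medskip
\noindent{\bf Streaming models for graphs.}
Space is measured in bits. As in~\cite{ASY}, running time is not restricted. The only step of our algorithms that takes more than polynomial time is an exhaustive search for a $q$-coloring of a stored subgraph.

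\noindent (i) \textsc{Vertex Arrival in Random Order} (\varand)~\cite{BBMU}: The vertices arrive in a uniformly random order, each followed by its edges to earlier vertices.

\noindent (ii) \textsc{Edge Arrival} (\ea): The edges arrive in an arbitrary order, and several passes may be allowed. In a \emph{dynamic} stream, edges may also be deleted.

\noindent (iii) \textsc{Edge Arrival in Random Order} (\earand): The edges arrive in a uniformly random order.

\subsection{Problem definitions, results and the ideas}

\noindent{\bf Problem definition.}
Both problems take integers $q\le Q$ as parameters.

\begin{problem}[\few]
Output either a proper coloring of $G$ with at most $Q$ colors, or a \emph{witness}. A witness is a subgraph of $G$ that is not $q$-colorable, held in memory as a list of edges.
\end{problem}

\begin{problem}[\sep]
Distinguish $\chi(G)\le q$ from $\chi(G)>Q$.
\end{problem}

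An algorithm for \few properly colors every $q$-colorable graph, and it also solves \sep.

\medskip
\noindent{\bf The results and the ideas involved.}
For every integer $r\ge0$, we solve \few with
\[
Q=(2q+2)^{r+1}\ \text{colors in}\ \Oh^*\big(n^{1+\theta^r}\big)\ \text{space}.
\]
This takes one pass in the \varand model and $2r+1$ passes in the \ea model. One pass in the \earand model solves \sep in the same space, with an extra factor of $\Oh((r+1)\log n)$ in $Q$. Taking $r=\Oh(\log u)$ gives $Q=q^{\Oh(\log u)}$ in $\Oh^*(n)$ space. Table~\ref{tab} shows the case $q=3$.

\begin{table}[ht]
\centering\small
\begin{tabular}{c||c|c|c}
Model & \varand & \ea & \earand\\ \hline\hline
Earlier & $Q=\lceil n^{1/3}\rceil$, one pass & $Q=n^{\Oh(1/\log\log n)}$ & $Q=n^{\Oh(1/\log\log n)}$\\
bound & \sep~\cite{Tho} & $\Oh(\log n/\log\log n)$ passes~\cite{ASY} & one pass~\cite{ASY}\\ \hline
This & $Q=\polylog n$, one pass & $Q=\polylog n$ & $Q=\polylog n$, one pass\\
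paper & \few & $\Oh(\log\log n)$ passes, \few & \sep\\
 & (Thm.~\ref{thm:va}) & (Thm.~\ref{thm:ea}) & (Thm.~\ref{thm:earand})
\end{tabular}
\caption{Bounds for $q=3$ in $n\,\polylog n$ bits of space. The earlier \ea bound is the multi-pass form of the method of~\cite{ASY}, recalled in Section~\ref{sec:va}.}
\label{tab}
\end{table}

The algorithm repeatedly refines a coloring and forgets the edges that stop being conflicts. Each refinement multiplies the number of colors by $\Oh(q)$, so we need to use few of them. In the earlier approach, a refinement in semi-streaming space divides the number of conflicts by $\polylog n$. Ours takes $nD$ conflicts down to $nD^{\theta}$, up to polylogarithmic factors. It does so by considering only colorings that are determined by a small set of vertices.

For the lower bound, we take a union of geometric graphs whose densities are far apart. A sparse subgraph can exploit only one of these densities on any one part of its vertex set.

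The highlights are as follows.
\begin{itemize}
\item For every constant $q$, a semi-streaming algorithm can color $q$-colorable graphs with $\polylog n$ colors.
\item With $q^t$ colors, $\Oh^*(n^{1+2^{-\Omega(t)}})$ space suffices for large $t$. The earlier bound was about $n^{1+1/t}$.
\item For $q\ge\ln^5 n$ and large $u$, solving \few in $\Oh^*(n)$ space requires $Q=q^{\Omega(\log u/\log\log u)}$, in every model and with any number of passes (Theorem~\ref{thm:lower}). This bound uses the requirement to produce a witness, and it does not apply to \sep.
\end{itemize}

\subsection{Prior works on coloring with few colors}

Assadi, Sundaresan and Yazdanyar~\cite{ASY} solve \sep with $Q=q^t$ in the \earand model using $\widetilde{\Oh}(n^{1+1/t})$ space. For one pass in the \ea model, they show that $Q=2^{\Omega(q)}$ can require $n^{2-o(1)}$ space when $q\le(\log n)^{1/2-o(1)}$. Taking $q$ near $(\log n)^{1/3}$ shows that our bound $q^{\Oh(\log\log n)}$ cannot hold for a single pass over an arbitrary edge stream. Thoumi~\cite{Tho} treats $q=3$ in one such pass, obtaining $Q=6$ in $\widetilde{\Oh}(n^{3/2})$ space and solving \sep with $Q=\lceil n^{1/3}\rceil$ in semi-streaming space. Yoneda and Yoneda~\cite{YY} study \emph{online} coloring with random vertex arrivals. In that model colors are irrevocable but memory is not charged, which is the reverse of our situation.

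Several of our tools are known. Describing a sparse superset of an independent set by a few vertices is the container method of Kleitman and Winston~\cite{KW}, and Lemma~\ref{lem:land} is a variant of it. Extending a coloring from a vertex sample is central to property testing~\cite{GGR,AK}, where Blais and Seth~\cite{BS} introduced the use of containers. The union bound over short descriptions is the sample compression argument of Littlestone and Warmuth~\cite{LW}. Processing a random vertex order in $\Oh(\log\log n)$ growing blocks follows the simulation of the random greedy algorithm by Ahn et al.~\cite{ACGMW}. Our lower bound uses the rounding of Karger, Motwani and Sudan~\cite{KMS} and nearly antipodal graphs like those of Feige, Langberg and Schechtman~\cite{FLS}.

\section{\few in \varand model}\label{sec:va}

In this section we prove our main theorem.

\begin{theo}\label{thm:va}
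For every integer $r\ge0$, there is a one-pass algorithm in the \varand model that solves \few with $Q=(2q+2)^{r+1}$ in $\Oh^*(n^{1+\theta^r})$ space, with high probability. In particular, $Q=q^{\Oh(\log u)}$ is achievable in $\Oh^*(n)$ space. The algorithm may abort, but it never gives an invalid output.
\end{theo}

\paragraph{A warm-up: sampling edges (described informally).}
The method of~\cite{ASY} can be run over several passes as follows. Sample $s$ of the current conflicts, color the sample properly with $q$ colors, and take the product with the current coloring. A union bound over all $q^n$ colorings shows that an $\Oh(n\log q/s)$ fraction of the conflicts survives. For $s=n\,\polylog n$, the gain per pass is only polylogarithmic. To gain more, we need a much smaller family of colorings.

\subsection{The proof idea}

\paragraph{Colorings with short descriptions.}
Let $H$ be a graph and $F=(F_1,\dots,F_q)$ a tuple of vertex sets, whose elements we call \emph{landmarks}. Define
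\[
\phi_F(v)=\min\{j\in[q]: v\notin N_H(F_j)\},
\]
and set $\phi_F(v)=0$ if there is no such $j$. A vertex can compute $\phi_F(v)$ from its edges to the landmarks.

For a $q$-colorable graph $J$ and a number $a\ge1$, the procedure $\textsc{Landmarks}(J,a)$ chooses such a tuple. It takes the lexicographically first proper $q$-coloring of $J$, with classes $I_1,\dots,I_q$. For each $j$ separately, it starts from $F_j=\emptyset$ and $U=V(J)$. While some $w\in U$ satisfies
\begin{equation}\label{eq:rule}
\deg_U(w)\ \ge\ a\,\big(1+\deg_{I_j\cap U}(w)\big),
\end{equation}
it adds the smallest such $w$ to $F_j$ and deletes the neighbors of $w$ from $U$. Each landmark removes many vertices from $U$ but few vertices of $I_j$.

\paragraph{Learning the landmarks from a sample.}
Suppose $H$ has $n$ vertices and maximum degree $D$. A vertex sample of rate $D^{-1/2}$ spans $\Oh(n)$ edges, so we can store it. Its degrees can still be as large as $D^{1/2}$, which leaves room for a polynomial gain. We choose landmarks that leave few conflicts in the sample. There are so few landmarks that this carries over to all of $H$.

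\paragraph{Light and heavy vertices.}
The last step needs a bound on the maximum degree, but it returns only a bound on the number of conflicts. We use a second sample to separate the \emph{light} vertices, which lie in few conflicts, from the \emph{heavy} vertices, of which there are few. In both parts, the product of the size bound and the degree bound decreases.

Formally, let $T$ and $Z$ be disjoint sets of vertices of $H$. The procedure $\textsc{Refine}(H,T,Z,d,z,p)$ computes $F=\textsc{Landmarks}(H[T],z^3)$. It calls a vertex $v\notin T\cup Z$ \emph{heavy} if $v$ has more than $pd/(2z)$ neighbors $w\in Z$ with $\phi_F(w)=\phi_F(v)$, and \emph{light} otherwise. The \emph{symbol} of $v$ consists of $\phi_F(v)$ and this one-bit mark. There are $2q+2$ possible symbols.

\paragraph{The parameters and the algorithm.}
Let
\[
K=10^4\,q\ln n,\qquad D_i=n^{\theta^i},\qquad z_i=D_i^{1/18},
\]
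so that $D_{i+1}=D_i/z_i$. Let $p_i$ be the power of two in $[z_i^{-9},2z_i^{-9})$, and let $r^*$ be the least $i\ge0$ with $z_i<K$. Then $r^*\le1+\log_{18/17}u$, and hence $2^{r^*}\le2\log^{13}n$. We replace $r$ by $\min\{r,r^*\}$. This does not increase $Q$, and since $D_{r^*}<K^{18}$, it changes the space bound only by a factor hidden in $\Oh^*$. From now on, $z_i\ge K$ for all $i<r$.

Every vertex carries a \emph{label}, which is a string of symbols. Its \emph{pattern} is the string of marks in its label. For a pattern $\pi=(\pi_0,\dots,\pi_{i-1})$, put
\[
x_\pi=n\prod_{j:\ \pi_j\text{ heavy}}z_j^{-1},\qquad
d_\pi=n\prod_{j:\ \pi_j\text{ light}}z_j^{-1}.
\]
As $\prod_{j<i}z_j=n/D_i$, we have
\begin{equation}\label{eq:xd}
x_\pi d_\pi=nD_i\qquad\text{and}\qquad x_\pi,\ d_\pi\ge D_i.
\end{equation}

\begin{algo}\label{alg}
Set $V_0=V$ and give every vertex the empty label. For $i=0,\dots,r$, do the following.
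\begin{enumerate}
\item If $i<r$, place each vertex of $V_i$ independently in $T_i$ with probability $p_i$, in $Z_i$ with probability $p_i$, and otherwise in $V_{i+1}$. The $i$-th \emph{block} is $W_i=T_i\cup Z_i$. The last block is $W_r=V_r$.
\item Store the graph $J_i$ on $W_i$ formed by the edges of $G[W_i]$ whose endpoints have equal labels. If $J_i$ is not $q$-colorable, output it and stop. Otherwise find a proper $q$-coloring $c_i$ of $J_i$, and give each $w\in W_i$ the final color $(\mathrm{label}(w),c_i(w))$.
\item If $i<r$, do the following for each pattern $\pi$ of length $i$. Let $G_\pi$ be the graph on the vertices of $V_i$ with pattern $\pi$, formed by the edges of $G$ whose endpoints have equal labels. Run \textsc{Refine} on $G_\pi$, with the parts of $T_i$ and $Z_i$ that lie in $G_\pi$, and with parameters $d_\pi,z_i,p_i$. Then append to the label of each vertex of $V_{i+1}$ its symbol.
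\end{enumerate}
Abort as soon as $J_i$ has more than $32\cdot2^in$ edges for some $i<r$, or $J_r$ has more than $2^rnD_r$ edges.
\end{algo}

\subsection{Proof of correctness}

The proof rests on two lemmas.

\begin{lem}\label{lem:land}
Let $J$ be a $q$-colorable graph with at most $t$ vertices and maximum degree at most $\delta$, and let $F=\textsc{Landmarks}(J,a)$. Then $|F_j|\le t/a$ for every $j$, and $\phi_F$ has at most $qt(a^2+\delta/a)$ conflicts in $J$.
\end{lem}

\begin{lem}\label{lem:refine}
Let $H$ have at most $x\le n$ vertices and maximum degree at most $d$. Suppose that $z\ge K$, $p\le1/4$ and $px,pd\ge z^9$. Place each vertex independently in $T$ with probability $p$, in $Z$ with probability $p$, and otherwise in neither. With probability at least $1-n^{-3}$, both of the following hold.
\begin{itemize}
\item[(i)] $H[T\cup Z]$ has at most $8p^2xd$ edges.
\item[(ii)] If $H[T]$ is $q$-colorable, then $\textsc{Refine}(H,T,Z,d,z,p)$ marks at most $x/z$ vertices as heavy, and every light vertex $v$ has at most $d/z$ neighbors $w\notin T\cup Z$ with $\phi_F(w)=\phi_F(v)$.
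\end{itemize}
\end{lem}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:va}]
\emph{The output is valid.} The vertices of $W_i$ have labels of length $i$. So two vertices with the same final color lie in the same block $W_i$ and have the same label and the same value of $c_i$. They are not adjacent, since $c_i$ is proper on $J_i$. The number of final colors is at most $q\sum_{i=0}^r(2q+2)^i\le(2q+2)^{r+1}$. Any witness is a subgraph of $G$.

\emph{The algorithm rarely aborts.} Define $G_\pi$ for patterns of length $r$ in the same way as in Step~3. We maintain the invariant that $G_\pi$ has at most $x_\pi$ vertices and maximum degree at most $d_\pi$. It holds for the empty pattern.

Suppose it holds for a pattern $\pi$ of length $i<r$. The graph $G_\pi$ is determined by the earlier sets $T_j,Z_j$, so the choices in round $i$ are independent of it. By~\eqref{eq:xd}, both $p_ix_\pi$ and $p_id_\pi$ are at least $z_i^9$. Thus Lemma~\ref{lem:refine} applies. By part~(i), $G_\pi$ contributes at most $8p_i^2nD_i\le32n$ edges to $J_i$. By part~(ii), if the algorithm continues, the invariant holds for both extensions of $\pi$.

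There are fewer than $2^r$ applications of the lemma. If $r\ge1$, then $n\ge K^{18}\ge2^r$, so all of them succeed with probability at least $1-n^{-2}$. In that case $J_i$ has at most $32\cdot2^in$ edges for $i<r$, and $J_r$ has at most $\sum_\pi x_\pi d_\pi=2^rnD_r$ edges.

\emph{One pass suffices.} Before reading the stream, draw the sizes of $T_0,Z_0,T_1,Z_1,\dots,W_r$ by running Step~1 on anonymous vertices. Then cut the stream into consecutive pieces of these sizes. Since the order is uniformly random, the resulting sets have the distribution required in Step~1.

For each vertex of a completed block, remember its label and final color, whether it lies in $T_i$ or $Z_i$, the sets $F_j$ that contain it, and its value of $\phi_F$. All of this can be computed from $J_i$ and the labels when the block ends. When a vertex $v$ of $W_i$ arrives, buffer its edges to earlier vertices. These include all its edges to $W_0,\dots,W_{i-1}$, so we can compute the $i$ symbols of its label one after another. Add to $J_i$ the edges from $v$ to earlier vertices of $W_i$ with the same label, and discard the buffer.

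The exhaustive searches need $\Oh(n\log q)$ further bits. The total space is $\Oh^*(2^rnD_r)=\Oh^*(n^{1+\theta^r})$. The choice $r=r^*=\Oh(\log u)$ gives the second statement of the theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:land}]
Fix $j$. By~\eqref{eq:rule}, each step deletes at least $a$ vertices from $U$, and at most a $1/a$ fraction of them lie in $I_j$. At most $t$ vertices are deleted in all. So the final set $U=V(J)\setminus N_J(F_j)$ satisfies
\[
|F_j|\le t/a\qquad\text{and}\qquad|I_j\setminus U|\le t/a.
\]
At the end,~\eqref{eq:rule} fails for every $w\in U$. A vertex $v\in I_j\cap U$ has no neighbor in $I_j$, so $\deg_U(v)<a$. Therefore
\[
\sum_{w\in U}\deg_U(w)\le at+a\sum_{w\in U}\deg_{I_j\cap U}(w)
=at+a\sum_{v\in I_j\cap U}\deg_U(v)\le2a^2t.
\]
The $j$-th class of $\phi_F$ lies in $U$, so it contains at most $a^2t$ conflicts.

A vertex of $I_j$ with $\phi_F=0$ lies in $I_j\setminus U$. Summing over $j$, at most $qt/a$ vertices have $\phi_F=0$, and they span at most $qt\delta/a$ edges.
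\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
We exclude at most $2n+2$ bad events, each of probability at most $n^{-5}$.

\emph{The sample is small.} By Lemma~\ref{lem:chernoff}, we may assume that $|T\cup Z|\le4px$ and that every vertex has at most $4pd$ neighbors in $T\cup Z$. This gives~(i).

Suppose that $H[T]$ is $q$-colorable. Apply Lemma~\ref{lem:land} with $t=4px$, $\delta=4pd$ and $a=z^3$, noting that $\delta\ge a^3$. Every set in the chosen tuple has size at most $4px/z^3$, and the number of its conflicts in $H[T]$ is at most
\begin{equation}\label{eq:train}
\frac{2qt\delta}{a}=\frac{32q\,p^2xd}{z^3}<\frac{p^2xd}{32z^2}.
\end{equation}
Since the landmarks lie in $T$, the value of $\phi_F$ on $T$ is the same whether it is computed in $H[T]$ or in $H$.

\emph{There are few conflicts in all of $H$.} Let $\mathcal F$ be the family of all $q$-tuples of subsets of $V(H)$, each of size at most $4px/z^3$. This family does not depend on the sample. As $z\ge K$,
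\[
|\mathcal F|\le(n+1)^{4qpx/z^3}\le\exp\!\Big(\frac{8\,px}{10^4z^2}\Big).
\]
Call $F\in\mathcal F$ \emph{bad} if the number $m_F$ of conflicts of $\phi_F$ in $H$ is at least $xd/(16z^2)$. Fix a bad $F$, and let $Y$ count its conflicts that lie inside $T$. Then $\mu=\E Y=p^2m_F$. Each edge meets at most $2d$ others, so the parameter in Janson's inequality (Lemma~\ref{lem:janson}) satisfies $\bar\Delta\le\mu(1+2pd)\le3pd\mu$. Hence
\[
\pr(Y\le\mu/2)\le\exp\!\Big(-\frac{\mu}{24pd}\Big)\le\exp\!\Big(-\frac{px}{384z^2}\Big).
\]
Take a union bound over $\mathcal F$. Except with probability $\exp(-px/(600z^2))\le n^{-5}$, every bad tuple has more than $p^2xd/(32z^2)$ conflicts inside $T$. By~\eqref{eq:train}, the chosen tuple is then not bad.

\emph{The marks are accurate.} Condition on $T$, which determines $F$. Each vertex outside $T$ now lies in $Z$ independently with probability $p/(1-p)\in[p,4p/3]$. For $v\notin T$, let $c(v)$ be the number of neighbors $w\notin T$ of $v$ with $\phi_F(w)=\phi_F(v)$. We apply Lemma~\ref{lem:chernoff} to the number of these neighbors in $Z$.
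\begin{itemize}
\item If $c(v)>d/z$, then $v$ is marked light with probability at most $\exp(-pd/(8z))$.
\item If $c(v)\le d/(8z)$, then $v$ is marked heavy with probability at most $\exp(-pd/(12z))$.
\end{itemize}
Both bounds are at most $n^{-5}$. So we may assume that light vertices have $c(v)\le d/z$ and heavy vertices have $c(v)>d/(8z)$. Since $\sum_vc(v)\le2m_F<xd/(8z^2)$, at most $x/z$ vertices are heavy.
\end{proof}

Theorem~\ref{thm:va} has a purely combinatorial consequence.

\begin{cor}\label{cor:sparse}
There is an absolute constant $C$ such that every $n$-vertex graph with $\chi(G)>q^{C\log u}$ has a subgraph with $\Oh^*(n)$ edges that is not $q$-colorable.
\end{cor}

\begin{proof}
On such a graph, Algorithm~\ref{alg} with $r=r^*$ cannot output a coloring. So it outputs a witness with positive probability.
\end{proof}

\section{\few and \sep in \ea and \earand models}

Algorithm~\ref{alg} also gives the following two results.

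\begin{theo}\label{thm:ea}
For every integer $r\ge0$, there is an algorithm in the \ea model that solves \few with $Q=(2q+2)^{r+1}$ in at most $2r+1$ passes and $\Oh^*(n^{1+\theta^r})$ space, with high probability. The same holds in dynamic streams.
\end{theo}

\begin{theo}\label{thm:earand}
For every integer $r\ge0$, there is a one-pass algorithm in the \earand model that solves \sep with $Q=\lceil12(2r+1)\ln n\rceil(2q+2)^{r+1}$ in $\Oh^*(n^{1+\theta^r})$ space, with high probability. It never errs when $\chi(G)\le q$, and it does not need to know $|E|$.
\end{theo}

As before, we may assume $r\le r^*$. At $r=r^*$, both theorems give $Q=q^{\Oh(\log\log n)}$ in $\Oh^*(n)$ space.

\subsection{Proof of Theorem~\ref{thm:ea}}

Draw and store all the sets $T_i,Z_i$ before the first pass, and keep the current label of every vertex. In pass $2i+1$, store $J_i$. From it, compute the landmarks and the values of $\phi_F$ on $Z_i$.

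In pass $2i+2$, for $i<r$, maintain $2q+1$ counters for each $v\in V_{i+1}$. They count the neighbors of $v$ with the same label that lie in each of $F_1,\dots,F_q$, and those that lie in $Z_i$ and have each of the $q+1$ values of $\phi_F$. The counters determine the symbol of $v$. This executes Algorithm~\ref{alg} exactly.

In a dynamic stream, the counters are decremented on deletions. We recover $J_i$ with a standard linear sketch of $\Oh(s\log n)$ bits for $s$-sparse vectors, where $s$ is the allowed number of edges. One more counter detects whether the final number of edges exceeds $s$. \qed

\subsection{Proof of Theorem~\ref{thm:earand}}

In the implementation above, each pair of vertices matters in only one pass. A pair $e$ inside $W_i$ matters in pass $\tau(e)=2i+1$. A pair $e$ between $W_i$ and a later block matters in pass $\tau(e)=2i+2$. The function $\tau$ depends only on the blocks.

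Let $m=|E|\ge1$. Run one copy of the following procedure for each power of two $m'\le n^2$, and at the end use the copy with $m/2<m'\le m$. Put $\rho=1/(2r+1)$. Cut the first $m'$ edges into $2r+1$ consecutive segments, whose lengths are drawn from the multinomial distribution with equal probabilities. Each of these edges then lies in an independent, uniformly random segment. Use segment number $j$ in place of pass $j$. Answer ``$\chi(G)>Q$'' if and only if a witness is found. This answer is never given when $\chi(G)\le q$.

Let $G'$ consist of those edges $e$ among the first $m'$ that lie in segment $\tau(e)$. The procedure is exactly the algorithm of Theorem~\ref{thm:ea} run on $G'$. Given the blocks, $G'$ is obtained by choosing $m'$ edges uniformly and keeping each with probability $\rho$. Thus $G'$ is independent of the blocks, and the run aborts with probability at most $n^{-2}$.

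It remains to compare $\chi(G')$ with $\chi(G)$, which we do by the argument of Alon, Krivelevich and Sudakov~\cite{AKS}. Fix $b$ edges of $G$, and let $Y$ be the number of them among the first $m'$. By Lemma~\ref{lem:chernoff}, the probability that $G'$ misses all $b$ edges is
\[
\E(1-\rho)^Y\le(1-\rho m'/m)^b\le e^{-\rho b/2}.
\]
Put $\kappa=6\ln n/\rho$. A nonempty set $U$ that spans at least $\kappa|U|$ edges of $G$ is independent in $G'$ with probability at most $n^{-3|U|}$. With probability at least $1-2n^{-2}$, this happens for no such $U$.

In that case, every nonempty subset of an independent set of $G'$ contains a vertex of degree less than $2\kappa$ in the subgraph of $G$ that it induces. So each independent set of $G'$ can be colored greedily in $G$ with $\lceil2\kappa\rceil$ colors, and $\chi(G)\le\lceil2\kappa\rceil\chi(G')$. If $\chi(G)>Q$, it follows that $\chi(G')>(2q+2)^{r+1}$. A run that does not abort must then find a witness. \qed

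\section{Lower bound for \few}

We show that Corollary~\ref{cor:sparse} is tight up to a factor of $\Oh(\log\log u)$ in the exponent.

\begin{theo}\label{thm:lower}
There are absolute constants $c,u_0>0$ with the following property. If $q\ge\ln^5n$ and $u\ge u_0$, then some $n$-vertex graph $G$ has $\chi(G)>q^{c\log u/\log\log u}$, although every subgraph of $G$ with at most $nq^{\log u}$ edges is $q$-colorable.
\end{theo}

On this graph, an algorithm for \few with $Q\le q^{c\log u/\log\log u}$ must store a witness with more than $nq^{\log u}$ edges. The order of the stream and the number of passes are irrelevant.

\paragraph{The construction.}
All inequalities below hold when $u_0$ is large enough. Let $k=\lfloor q^{1/4}\rfloor$, so that $k\ge q^{1/5}\ge\ln n$. Let $h$ be the largest integer with $h^{3h+3}\le u$. Then $h=\Theta(\log u/\log\log u)$. Put
\[
\Lambda=h^3,\qquad B_i=k^{\Lambda^i},\qquad R=\lceil400h\ln k\rceil,\qquad
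L_i=R\Lambda^i,\qquad M=2\Lambda^h,\qquad\gamma=k^{-2h}.
\]
We have $B_{h+1}\le n$, $B_1\ge q^{\log u}$ and $k\ge16(h+1)$. Since $R\ln M=\Oh(h^2\log h)\ln k$, we also have
\begin{equation}\label{eq:base}
M^{L_i}\le B_{i+1}^{1/100}\qquad\text{and}\qquad\gamma^{-1}\le B_{i+1}^{1/100}\qquad\text{for }i\in[h].
\end{equation}

Let $\Omega\subset\mathbb C$ be the set of $M$-th roots of unity. The vertex set is $X=\Omega^{L_h}\times[k]^h\times[N]$, where $N$ is the largest integer with $|X|\le n$. By~\eqref{eq:base}, $N\ge1$, and so $|X|\ge n/2$. We add $n-|X|$ isolated vertices and ignore them.

For $x\in\Omega^{L_h}$, let $x^{(i)}$ be its prefix of length $L_i$. Two vertices $(x,\sigma,\cdot)$ and $(y,\sigma',\cdot)$ form an \emph{$i$-admissible} pair if
\[
\sigma_i\ne\sigma'_i\qquad\text{and}\qquad\|x^{(i)}+y^{(i)}\|^2\le R,
\]
where the norm is Euclidean. For $i\in[h]$, the random graph $G_i$ contains each $i$-admissible pair independently with probability $B_{i+1}^{1/20}/n$. Let $G=G_1\cup\dots\cup G_h$.

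\begin{cl}\label{cl:random}
With positive probability, both of the following hold.
\begin{itemize}
\item[(i)] Let $i\in[h]$, and let $U_1,U_2$ be disjoint sets of at least $\gamma|X|/M^{L_i}$ vertices each. If all pairs between $U_1$ and $U_2$ are $i$-admissible, then one of these pairs is an edge of $G_i$.
\item[(ii)] For $2\le j\le h$, every set of at most $nB_j^{-1/4}$ vertices induces a $4$-colorable subgraph of $G_1\cup\dots\cup G_{j-1}$.
\end{itemize}
\end{cl}

\begin{cl}\label{cl:conc}
If $i\in[h]$ and $A_1,A_2\subseteq\Omega^{L_i}$ both have density at least $\gamma$, then $\|a_1+a_2\|^2\le R$ for some $a_1\in A_1$ and $a_2\in A_2$.
\end{cl}

\begin{cl}\label{cl:kms}
Let $0<\eta\le1/2$. Suppose a graph on at most $n$ vertices has maximum degree at most $k^{1/\eta}$, and its vertices $v$ have real unit vectors $\xi_v$ with $\|\xi_v+\xi_w\|^2\le\eta$ for every edge $vw$. Then the graph is $4k^2$-colorable.
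\end{cl}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix an outcome that satisfies Claim~\ref{cl:random}.

\emph{The chromatic number is large.} Let $S\subseteq X$ with $|S|\ge3k^{-h}|X|$. We show that $S$ contains an edge.

Suppose that, for every $i$, one value of $\sigma_i$ is shared by more than a $1-1/(2h)$ fraction of $S$. Then more than half of $S$ has the same $\sigma$, which contradicts the size of $S$. So there is an $i$ for which no value is this popular. We can then split $S$ into parts $S_1,S_2$ that use disjoint sets of values of $\sigma_i$ and have at least $|S|/(2h)\ge2\gamma|X|$ vertices each. Indeed, let $S_1$ use a single value if some value has frequency at least $1/(2h)$. Otherwise, add values to $S_1$ until it first reaches this frequency.

For $\ell=1,2$, let $A_\ell$ be the set of $a\in\Omega^{L_i}$ such that $S_\ell$ contains at least a $\gamma$ fraction of the vertices with prefix $a$. By averaging, $A_\ell$ has density at least $\gamma$. Take $a_1,a_2$ from Claim~\ref{cl:conc}, and let $U_\ell$ be the set of vertices of $S_\ell$ with prefix $a_\ell$. Claim~\ref{cl:random}(i) gives an edge between $U_1$ and $U_2$. Therefore $\chi(G)\ge k^h/3=q^{\Omega(\log u/\log\log u)}$.

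\emph{Sparse subgraphs need few colors.} Let $J\subseteq G$ have at most $nB_1$ edges. Partition the vertices by their degree in $J$. The part $X_0$ has degrees at most $B_1$, the part $X_j$ has degrees in $(B_j,B_{j+1}]$ for $1\le j<h$, and the part $X_h$ has degrees above $B_h$. The edges of $J[X_j]$ are of three kinds, some of which may be absent.
\begin{itemize}
\item Edges of $G_i$ with $i<j$. Here $j\ge2$ and $|X_j|\le2nB_1/B_j\le nB_j^{-1/4}$. By Claim~\ref{cl:random}(ii), these edges can be properly colored with $4$ colors.
\item Edges of $G_j$. The coordinate $\sigma_j$ colors them properly with $k$ colors.
\item Edges of $G_i$ with $i>j$. They have maximum degree at most $B_{j+1}$ and satisfy $\|x^{(j+1)}+y^{(j+1)}\|^2\le R$. View $x^{(j+1)}/\sqrt{L_{j+1}}$ as a real unit vector. By Claim~\ref{cl:kms} with $\eta=\Lambda^{-(j+1)}$, they can be properly colored with $4k^2$ colors.
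\end{itemize}
Take the product of the three colorings on each part, and use disjoint palettes on different parts. This gives $\chi(J)\le16(h+1)k^3\le k^4\le q$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:random}]
(i) By~\eqref{eq:base}, each of $U_1,U_2$ has at least $nB_{i+1}^{-1/50}/2$ vertices. So there is no edge between them with probability at most $\exp(-nB_{i+1}^{1/100}/4)$. There are at most $h4^n$ choices of $(i,U_1,U_2)$. Hence~(i) fails with probability less than $1/2$.

(ii) Each pair is an edge of $G_1\cup\dots\cup G_{j-1}$ independently with probability at most $P/n$, where $P=2B_j^{1/20}$. For $1\le s\le nB_j^{-1/4}$, the probability that some $s$ vertices span at least $2s$ edges is at most
\[
\Big(\frac{en}{s}\Big)^s\Big(\frac{esP}{4n}\Big)^{2s}\le\Big(\frac{2P^2s}{n}\Big)^s\le\big(8B_j^{-3/20}\big)^s.
\]
The sum over $s$ and $j$ is less than $1/2$. If none of these events occurs, every nonempty subset of a set as in~(ii) induces a graph with a vertex of degree at most $3$. Greedy coloring then uses at most $4$ colors.
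\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:conc}]
Let $\Phi$ be the standard normal distribution function. Apply the map $g\mapsto e^{2\pi\mathrm i\Phi(g)}$ to each coordinate of $\mathbb R^{L_i}$. This map is $\sqrt{2\pi}$-Lipschitz. Then round each coordinate to the nearest element of $\Omega$, which moves a point by at most $\pi\sqrt{L_i}/M$. The composition sends the standard Gaussian measure to the uniform measure on $\Omega^{L_i}$.

As $M$ is even, $-A_2\subseteq\Omega^{L_i}$. The preimages of $A_1$ and $-A_2$ have measure at least $\gamma$. By Lemma~\ref{lem:gauss}, they contain points at distance at most $5\sqrt{h\ln k}$. The images $a_1$ and $-a_2$ of these points satisfy
\[
\|a_1+a_2\|\le5\sqrt{2\pi h\ln k}+2\pi\sqrt{L_h}/M\le0.7\sqrt R+\pi\Lambda^{-h/2}\sqrt R\le\sqrt R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:kms}]
We use the rounding of~\cite{KMS}. Draw a standard Gaussian vector $g$, and select $v$ if $\langle g,\xi_v\rangle\ge\sqrt{\ln k}$. As $k$ is large, each vertex is selected with probability at least $1/k$. If both ends of an edge $vw$ are selected, then $\langle g,\xi_v+\xi_w\rangle\ge2\sqrt{\ln k}$, which has probability at most $k^{-2/\eta}$.

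The selected vertices with no selected neighbor form an independent set. It contains each vertex with probability at least $1/k-k^{-1/\eta}\ge1/(2k)$. After $4k^2$ independent trials, a given vertex is uncovered with probability at most $e^{-2k}\le n^{-2}$. So some $4k^2$ independent sets cover the graph.
\end{proof}

\section{Conclusion and Discussion}

Random vertex order, which helps to check a coloring~\cite{BBMU}, also makes it possible to find one. For constant $q$, a single semi-streaming pass colors every $q$-colorable graph with $\polylog n$ colors, and $\Oh(\log\log n)$ passes do the same in arbitrary edge streams. We have made no attempt to optimize the constant $17/18$, and the powers of $\log n$ in our bounds are large.

Three questions remain open. First, Theorem~\ref{thm:lower} applies only to algorithms that store a witness, and only for $q\ge\ln^5n$. We do not know whether some other semi-streaming algorithm can use $\mathrm{poly}(q,\log n)$ colors, or a constant number when $q=3$. Second, in the \earand model we solve only \sep, because the edges outside $G'$ are discarded and may be conflicts. Third, we do not know whether one semi-streaming pass in an arbitrary order can color $3$-colorable graphs with $n^{o(1)}$ colors.

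\appendix
\section{Some probability results}\label{sec:prob}

\begin{lem}[Chernoff and Hoeffding bounds~\cite{Hoe,JLR}]\label{lem:chernoff}
Let $Y$ be a sum of independent indicator variables. If $\E Y\le\mu$, then $\pr(Y\ge2\mu)\le e^{-\mu/3}$. If $\E Y\ge\mu$, then $\pr(Y\le\mu/2)\le e^{-\mu/8}$.

If instead $Y$ is the number of marked items among $b$ draws without replacement from a population in which an $\alpha$ fraction is marked, then $\E(1-\rho)^Y\le(1-\rho\alpha)^b$ for $0\le\rho\le1$.
\end{lem}

\begin{lem}[Janson's inequality~{\cite[Theorem~2.14]{JLR}}]\label{lem:janson}
Let $T$ contain each element of a finite set independently. Let $\mathcal E$ be a family of nonempty subsets, let $Y$ count the members of $\mathcal E$ contained in $T$, and let $\mu=\E Y$. Put $\bar\Delta=\sum\pr(e\cup f\subseteq T)$, where the sum is over ordered pairs $e,f\in\mathcal E$ with $e\cap f\neq\emptyset$, including $e=f$. Then $\pr(Y\le\mu/2)\le\exp(-\mu^2/(8\bar\Delta))$.
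\end{lem}

\begin{lem}[Gaussian concentration~\cite{Led}]\label{lem:gauss}
Let $g$ be a standard Gaussian vector in $\mathbb R^L$ and let $f$ be $1$-Lipschitz. For $s\ge0$, each of the events $f(g)\ge\E f(g)+s$ and $f(g)\le\E f(g)-s$ has probability at most $e^{-s^2/2}$. Taking $f$ to be the distance to a set shows that any two sets of measure at least $\gamma$ are at distance at most $2\sqrt{2\ln(1/\gamma)}$.
\end{lem}

\end{document}
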